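\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6.5in, 9.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jnabla}{{\langle\nabla\rangle}}
\newcommand{\dXY}{{\mathrm{dist}(X,Y)}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{definition}[theo]{Definition}

\title{A Short Proof of the Exponential Light Cone Bound for the Pseudo-Relativistic Non-Autonomous Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short real-variable proof of the maximal velocity bound of Breteaux, Faupin and Grasselli: whatever the time-dependent potential, a pseudo-relativistic particle passes from a convex set $X$ to a convex set $Y$ in time $t$ with probability at most $e^{2(t-\dXY)}$. The proof uses a bounded weight whose commutator with the heat semigroup can be computed exactly. The sharp constant then follows from $|\sin\theta|\le|\theta|$ and one Gaussian integral.
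\end{abstract}

\section{Introduction}

We study the propagation of a quantum particle in $\R^d$, $d\ge1$, with relativistic kinetic energy, subject to a real potential $V_t$ which may vary in time. When the mass, the speed of light and the Planck constant are normalized to $1$, its wave function obeys
\begin{equation}\label{eq:schrodinger}
    i\partial_t\psi_t=(\jnabla+V_t)\psi_t,\qquad \jnabla:=\sqrt{1-\Delta}.
\end{equation}
Since $\jnabla$ is non-local, solutions need not stay inside the light cone of their initial support. A maximal velocity bound quantifies how little of the solution escapes.

Such bounds first served as tools in scattering theory, for which we refer to \cite{DG}. They were later studied for their own sake, by means of differential inequalities, in \cite{APSS}. Exponentially small tails were obtained by complex deformation of the momentum, in \cite{CJWW} for lattice dynamics and by Sigal and Wu \cite{SW} for a class of dispersion relations containing that of \eqref{eq:schrodinger}. The bound in \cite{SW} has an unspecified prefactor and an arbitrarily small loss in the decay rate and in the velocity. For \eqref{eq:schrodinger} and convex regions, Breteaux, Faupin and Grasselli \cite{BFG} removed these losses. Their estimate has since been applied to the boson star equation \cite{BFG2}, and its proof has been adapted to the many-body setting \cite{BDFGL}.

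Our purpose is to give a simpler proof of the main result of \cite{BFG}, under the same hypotheses. The notion of propagator is recalled in Section~\ref{sec:notations}, and $\mathbf 1_X$ denotes multiplication by the characteristic function of $X$.

\begin{theo}[{\cite[Theorem 1.1]{BFG}}]\label{th:main}
Let $T>0$, let $V_t$, $0\le t\le T$, be real potentials, and suppose that $(\jnabla+V_t)_{t\in[0,T]}$ generates a propagator $(U_t)_{t\in[0,T]}$. Then, for all convex sets $X,Y\subset\R^d$,
\begin{equation}\label{eq:main}
    \forall t\in[0,T],\qquad \|\mathbf 1_YU_t\mathbf 1_X\|_{\mathcal B(L^2)}\le e^{t-\dXY}.
\end{equation}
\end{theo}

\begin{rem}
For a mass $m>0$ and a speed of light $c$, the change of variables $(t,x)\mapsto(mc^2t,mcx)$ turns the right-hand side of \eqref{eq:main} into $e^{mc(ct-\dXY)}$.
\end{rem}

As in \cite{SW,BFG}, we start from an affine function $\ell$ with $|\nabla\ell|=1$ which separates $X$ from $Y$, and we would like to apply Gronwall's lemma to the expectation of $e^{2\ell}$. The difficulty is that this weight is unbounded. In \cite{BFG}, $\ell$ is replaced by a truncation $\ell_\varepsilon$. Resolvent expansions for accretive operators give a uniform bound, with an unspecified constant, on $\im(e^{\ell_\varepsilon}\jnabla e^{-\ell_\varepsilon})$. The weak limit of this operator is identified by the Paley--Wiener theorem and a shift of contour. The conjugated propagators are then shown to converge strongly, and a second Gronwall argument yields the sharp constant.

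All these steps can be avoided by working with the bounded weight
\begin{equation*}
    w=\frac1{\varepsilon+e^{-2\ell}}.
\end{equation*}
The parameter $\varepsilon$ cancels in $1/w(x)-1/w(y)$. As a result, the sharp inequality
\begin{equation}\label{eq:idea}
    \pm\, i[\jnabla,w]\le 2w
\end{equation}
already holds for every fixed $\varepsilon>0$. We prove it by writing $\jnabla$ in terms of the heat semigroup and completing a square in the heat kernel. One application of Gronwall's lemma then gives the theorem, and the limit $\varepsilon\to0$ is taken only in a numerical constant.

The ingredients have a history. Up to an affine change and a translation, $w$ is $\tanh\ell$, and \eqref{eq:factor} below is the addition formula for $\tanh$. This formula is used in the same way to factorize commutator kernels in the Howland--Kato problem on the positivity of $i[f(P),g(Q)]$, see \cite{Kato} and \cite[Section 3]{HK}. Soffer \cite{Soffer} derived propagation estimates from exact commutators with the hyperbolic tangent of the dilation generator. The representation of $\jnabla$ by the heat semigroup is Bochner's subordination formula, a standard tool for relativistic operators, see e.g.\ \cite{CMS}. Our contribution is to combine these devices into a direct proof of \eqref{eq:idea}, and hence of Theorem~\ref{th:main}.

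Using both signs in \eqref{eq:idea}, we also obtain the following refinement, which we have not seen in the literature. It is not needed for Theorem~\ref{th:main}.

\begin{cor}\label{cor:sinh}
Under the hypotheses of Theorem~\ref{th:main}, if $\dXY>0$, then
\begin{equation*}
    \forall t\in[0,T],\qquad \|\mathbf 1_YU_t\mathbf 1_X\|_{\mathcal B(L^2)}\le\frac{\sinh t}{\sinh(\dXY)}.
\end{equation*}
\end{cor}

This bound vanishes at $t=0$, and it is strictly smaller than \eqref{eq:main} whenever $t<\dXY$, that is, whenever \eqref{eq:main} is non-trivial.

\paragraph{Organisation of the Paper.}
Section~\ref{sec:notations} fixes the conventions and the meaning of \eqref{eq:schrodinger}. Theorem~\ref{th:main} and Corollary~\ref{cor:sinh} are proven in Section~\ref{sec:proofs}. No result from the papers cited above is used in the proofs.

\section{Notations and Definitions}\label{sec:notations}

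We write $L^2$ and $H^s$ for the Lebesgue and Sobolev spaces over $\R^d$, and $\mathcal B(\cdot)$ for spaces of bounded operators. The bracket $\langle\cdot,\cdot\rangle$, antilinear on the left, denotes both the scalar product of $L^2$ and the pairing of $H^{1/2}$ with $H^{-1/2}$. The unitary Fourier transform is $\hat\psi(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}\psi(x)\,\diff x$.

The heat kernel is $h_s(z):=(4\pi s)^{-d/2}e^{-|z|^2/(4s)}$, $s>0$. For $b$ in $\R^d$, convolution with $h_s(\cdot-b)$ is the Fourier multiplier $e^{-s|\xi|^2-ib\cdot\xi}$. An integration by parts and the Gaussian integral give, for $r>0$,
\begin{equation}\label{eq:gauss}
    \int_0^\infty\big(1-e^{-sr^2}\big)\frac{\diff s}{s^{3/2}}
    =2r^2\int_0^\infty e^{-sr^2}\frac{\diff s}{s^{1/2}}=2\sqrt\pi\,r.
\end{equation}

As in \cite[Section 2]{BFG}, it is part of the setting that $\jnabla+V_t$, and therefore the multiplication operator $V_t$, extends continuously to an element of $\mathcal B(H^{1/2},H^{-1/2})$. We keep from \cite[Definition 2.1]{BFG} only the properties that we need.

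\begin{definition}\label{def:propagator}
A \emph{propagator generated by} $(\jnabla+V_t)_{t\in[0,T]}$ is a family $(U_t)_{t\in[0,T]}$ of unitary operators on $L^2$, with $U_0=\mathbf 1$, such that for each $\psi$ in $H^{1/2}$ the map $t\mapsto\psi_t:=U_t\psi$ lies in $\mathcal C^0([0,T],H^{1/2})\cap\mathcal C^1([0,T],H^{-1/2})$ and solves \eqref{eq:schrodinger} in $H^{-1/2}$.
\end{definition}

If $w$ is a smooth, bounded real function with bounded gradient, then multiplication by $w$ is bounded on $L^2$ and on $H^1$, hence on $H^{1/2}$ by interpolation. The potential will enter only through the identity
\begin{equation}\label{eq:potential}
    \forall\psi\in H^{1/2},\qquad \im\langle w\psi,V_t\psi\rangle=0.
\end{equation}
Indeed, on the dense subspace where $V_t$ acts by pointwise multiplication, the pairing is the real number $\int wV_t|\psi|^2$, and \eqref{eq:potential} follows by continuity.

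\section{Maximal Velocity Estimates}\label{sec:proofs}

Since $U_t$ is unitary, we may suppose that $X$ and $Y$ are non-empty and that $D:=\dXY$ is positive. We begin with the usual separation of convex sets, as in \cite[Lemma 3.1]{BFG}.

\begin{lemma}\label{lm:separation}
There are a unit vector $n$ and a real number $a$ such that $\ell(x):=n\cdot x-a$ satisfies $\ell\le0$ on $X$ and $\ell\ge D$ on $Y$.
\end{lemma}

\begin{proof}
Let $z_0$ be the point of least norm in the closed convex set $\overline{Y-X}$. Then $|z_0|=D$, and $z_0\cdot(z-z_0)\ge0$ for all $z$ in this set. With $n=z_0/D$, this gives $n\cdot y\ge n\cdot x+D$ for all $x$ in $X$ and $y$ in $Y$. Take $a=\sup_{x\in X}n\cdot x$.
\end{proof}

We fix $\varepsilon>0$ and define
\begin{equation*}
    w:=\frac1{\varepsilon+e^{-2\ell}},\qquad \rho:=e^{-\ell}w.
\end{equation*}
Then $\rho^2\le w\le\varepsilon^{-1}$ and $\nabla w=2\rho^2n$, so that $w$, $\rho$ and $\nabla w$ are bounded. By Lemma~\ref{lm:separation},
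\begin{equation}\label{eq:w-XY}
    w\le1\ \text{ on }X,\qquad w\ge\big(\varepsilon+e^{-2D}\big)^{-1}\ \text{ on }Y.
\end{equation}
The next lemma is the precise form of \eqref{eq:idea}.

\begin{lemma}\label{lm:commutator}
For all $\psi$ in $H^{1/2}$, we have $\big|\im\langle w\psi,\jnabla\psi\rangle\big|\le\langle\psi,w\psi\rangle$.
\end{lemma}

\begin{proof}
For $s>0$, let $P_s:=e^{-s(1-\Delta)}$, which is convolution with $e^{-s}h_s$. The commutator $[w,P_s]$ has the integral kernel $(w(x)-w(y))\,e^{-s}h_s(x-y)$. We have
\begin{equation}\label{eq:factor}
    w(x)-w(y)=w(x)w(y)\big(e^{-2\ell(y)}-e^{-2\ell(x)}\big)
    =\rho(x)\rho(y)\big(e^{n\cdot(x-y)}-e^{-n\cdot(x-y)}\big),
\end{equation}
and completing the square, with $|n|=1$, gives
\begin{equation*}
    e^{\pm n\cdot z}\,e^{-s}h_s(z)=h_s(z\mp2sn).
\end{equation*}
Hence $[w,P_s]=\rho M_s\rho$, where $M_s$ is convolution with $h_s(\cdot-2sn)-h_s(\cdot+2sn)$, that is, the Fourier multiplier $-2i\,e^{-s|\xi|^2}\sin(2s\,n\cdot\xi)$. Setting $\varphi:=\rho\psi$ and using $|\sin\theta|\le|\theta|$, we obtain
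\begin{equation}\label{eq:heat-bound}
    \big|\im\langle w\psi,P_s\psi\rangle\big|
    =\frac12\big|\langle\psi,[w,P_s]\psi\rangle\big|
    \le\int_{\R^d}2s|\xi|\,e^{-s|\xi|^2}|\hat\varphi(\xi)|^2\,\diff\xi.
\end{equation}

Now apply \eqref{eq:gauss} with $r=\sqrt{1+|\xi|^2}$. Since $\psi$ and $w\psi$ belong to $H^{1/2}$, Fubini's theorem yields
\begin{equation*}
    \langle w\psi,\jnabla\psi\rangle=\frac1{2\sqrt\pi}\int_0^\infty\langle w\psi,\psi-P_s\psi\rangle\,\frac{\diff s}{s^{3/2}}.
\end{equation*}
As $\langle w\psi,\psi\rangle$ is real, it follows from \eqref{eq:heat-bound} that
\begin{equation*}
    \big|\im\langle w\psi,\jnabla\psi\rangle\big|
    \le\int_{\R^d}\bigg(\frac{|\xi|}{\sqrt\pi}\int_0^\infty e^{-s|\xi|^2}\frac{\diff s}{s^{1/2}}\bigg)|\hat\varphi(\xi)|^2\,\diff\xi.
\end{equation*}
By \eqref{eq:gauss}, the factor in parentheses equals $1$ for $\xi\neq0$. The right-hand side is therefore $\|\rho\psi\|_{L^2}^2$, which is at most $\langle\psi,w\psi\rangle$ because $\rho^2\le w$.
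\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\psi$ be in $H^{1/2}$, and set $\psi_t=U_t\psi$ and $N(t)=\langle\psi_t,w\psi_t\rangle$. Since
\begin{equation*}
    N(t')-N(t)=\re\big\langle w(\psi_{t'}+\psi_t),\psi_{t'}-\psi_t\big\rangle,
\end{equation*}
the regularity in Definition~\ref{def:propagator} shows that $N$ is continuously differentiable. By \eqref{eq:schrodinger} and \eqref{eq:potential},
\begin{equation*}
    N'(t)=2\re\langle w\psi_t,\partial_t\psi_t\rangle=2\im\langle w\psi_t,\jnabla\psi_t\rangle.
\end{equation*}
Lemma~\ref{lm:commutator} gives $|N'|\le2N$, and hence
\begin{equation}\label{eq:gronwall}
    e^{-2t}\langle\psi,w\psi\rangle\le\langle U_t\psi,wU_t\psi\rangle\le e^{2t}\langle\psi,w\psi\rangle.
\end{equation}
Since $w$ is bounded, \eqref{eq:gronwall} extends by density to every $\psi$ in $L^2$. For $\psi=\mathbf 1_X\psi$, the upper bound in \eqref{eq:gronwall} together with \eqref{eq:w-XY} gives
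\begin{equation*}
    \|\mathbf 1_YU_t\psi\|_{L^2}^2\le\big(\varepsilon+e^{-2D}\big)\langle U_t\psi,wU_t\psi\rangle\le\big(\varepsilon+e^{-2D}\big)\,e^{2t}\,\|\psi\|_{L^2}^2.
\end{equation*}
Letting $\varepsilon\to0$ proves \eqref{eq:main}.
\end{proof}

The refinement uses the lower bound in \eqref{eq:gronwall} as well. Its last step is the argument familiar from the $\sin\theta$ theorem of Davis and Kahan \cite{DK}.

\begin{proof}[Proof of Corollary~\ref{cor:sinh}]
All norms below are those of $\mathcal B(L^2)$. The function $g:=(w+\varepsilon)^{1/2}$ and its reciprocal are bounded, so that $A:=gU_tg^{-1}$ and $B:=g^{-1}U_tg$ are bounded operators, with $B=(A^*)^{-1}$. By unitarity, \eqref{eq:gronwall} remains true with $g^2$ in place of $w$, which means that $e^{-2t}\le A^*A\le e^{2t}$. Hence
\begin{equation*}
    (A-B)^*(A-B)=A^*A-2+(A^*A)^{-1}\le(2\sinh t)^2.
\end{equation*}
Let $Z:=\mathbf 1_YU_t\mathbf 1_X$. By \eqref{eq:w-XY}, we have $\|\mathbf 1_Yg^{-1}\|\,\|g\mathbf 1_X\|\le\kappa^{-1}$, where $\kappa^{-2}:=(1+\varepsilon)(\varepsilon+e^{-2D})$. The identities
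\begin{equation*}
    Z=(\mathbf 1_Yg^{-1})(\mathbf 1_YA\mathbf 1_X)(g\mathbf 1_X),\qquad
    \mathbf 1_YB\mathbf 1_X=(\mathbf 1_Yg^{-1})\,Z\,(g\mathbf 1_X)
\end{equation*}
therefore imply
\begin{equation*}
    \big(\kappa-\kappa^{-1}\big)\|Z\|\le\|\mathbf 1_YA\mathbf 1_X\|-\|\mathbf 1_YB\mathbf 1_X\|\le\|A-B\|\le2\sinh t.
\end{equation*}
Since $\kappa\to e^{D}$ as $\varepsilon\to0$, the corollary follows.
\end{proof}

\end{document}
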